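\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Independent Sets of Sparse Random Graphs:\\ Condensation and the Failure of Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_k(G)$ count the independent sets of size $k$ in a graph $G$, and let $\alpha(G)$ be the size of a largest one. In 2020, Heilman asked whether $x_0(G),\ldots,x_{\alpha(G)}(G)$ is log-concave with high probability when $G$ is an Erd\H{o}s-R\'enyi random graph on $n$ vertices with large constant expected degree. We show that the opposite is true. With high probability log-concavity fails, and it does so at a linear distance from the end of the sequence. Closer to the end, it fails at $n^{1-o(1)}$ indices, and some of the failures are by a factor of $\exp(n^{1/2-o(1)})$.

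The cause is condensation. We prove that for $j=o(n)$ the independent sets of size at least $\alpha(G)-j$ form $e^{\Theta(j)}$ well separated clusters, and that a single cluster contains almost all of the sets of size $\alpha(G)-j$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All graphs in this paper are finite and simple. A set of vertices is \textbf{independent} if it spans no edge. We write $x_k=x_k(G)$ for the number of independent sets of $G$ with $k$ vertices, and $\alpha=\alpha(G)$ for the largest $k$ with $x_k>0$. The list $x_0,\ldots,x_\alpha$ is the \textbf{independent set sequence} of $G$.

\begin{definition}
The sequence is \textbf{log-concave at} $k$ if $x_k^2\geq x_{k-1}x_{k+1}$. It is \textbf{log-concave} if this holds for every $0<k<\alpha$.
\end{definition}

A log-concave sequence of positive numbers is unimodal. Alavi, Malde, Schwenk and Erd\H{o}s \cite{amse} found that independent set sequences of general graphs can rise and fall in any pattern, and they asked whether those of forests are unimodal. This has now been proven, first for large forests \cite{fang} and then for all forests by Zhang and Li; see \cite{lvz}. Log-concavity holds for claw-free graphs \cite{hamidoune}, but it fails for some carefully constructed trees \cite{kadrawi,galvin}.

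It is natural to expect that a random graph avoids such behavior. Let $G(n,p)$ be the graph on $n$ vertices in which each edge is present independently with probability $p$. The expected values $\E x_k=\binom nk(1-p)^{\binom k2}$ are strictly log-concave. For $p=d/n$ with $d$ large, Heilman \cite{heilman} showed that with high probability the sequence itself increases and then decreases, outside a short interval around $\alpha/2$. He then posed the following problem.

\begin{question}[{\cite[Section 1.4]{heilman}}]\label{q1}
Let $d$ be a large constant. Is the independent set sequence of $G(n,d/n)$ log-concave with high probability as $n\to\infty$?
\end{question}

The question connects several subjects.
\begin{itemize}
\item In probability, it concerns the size of a sample from the hard-core model. At small fugacity on graphs of bounded degree, this size obeys a local central limit theorem \cite{jpss}. Log-concavity would be a form of regularity valid at every fugacity.
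\item In statistical physics, the hard-core model on a sparse random graph is predicted to \emph{condense} at large fugacity, so that a few clusters of independent sets carry nearly all of the measure \cite{kmrsz,barbier}.
\item In combinatorics, $x_k$ does not concentrate around its mean \cite{coja}, and $x_{k-1}x_{k+1}/x_k^2$ is a far more delicate quantity than $n^{-1}\log x_k$.
\end{itemize}

\subsection{Our Contribution}

Below, $d_0$ is a sufficiently large absolute constant. We answer Question \ref{q1} in the negative.

\begin{theorem}[\textbf{Main; Failure of Log-Concavity}]\label{main}
For every $d\geq d_0$ there is $\epsilon>0$ such that, with high probability, $G(n,d/n)$ satisfies
$$x_k^2<x_{k-1}x_{k+1}\qquad\text{for some }k\leq\alpha-\epsilon n.$$
\end{theorem}

Toward the end of the sequence, the failures become frequent and very large.

\begin{theorem}[\textbf{Second Main Theorem; Many Large Failures}]\label{top}
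Let $d\geq d_0$. Let $J\to\infty$ with $J=o(n/\log^2n)$, and let $H=o(\sqrt{n/J})$. For every $\eta>0$ there is $c>0$ such that, with probability at least $1-\eta-o(1)$, at least $cJ$ indices $k\in(\alpha-J,\alpha)$ of $G(n,d/n)$ satisfy
$$x_{k-1}x_{k+1}\geq e^{H}x_k^2.$$
\end{theorem}

So, for any $\omega\to\infty$, with high probability there are at least $n/(\omega\log^2n)$ failures, and among the last $\omega$ indices there is one by a factor of $e^{\sqrt n/\omega}$. The failures we find lie in the decreasing part of the sequence, so they do not conflict with unimodality.

Both theorems rest on a description of the nearly maximum independent sets. With high probability, any two of them are either almost equal or almost disjoint (Lemma \ref{good}). Being almost equal is then an equivalence relation, and we call its classes \textbf{clusters}.

\begin{theorem}[\textbf{Condensation}]\label{cond}
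Let $d\geq d_0$ and $0\leq j=o(n)$. There are $c,C>0$, depending only on $d$, such that the following holds for $G(n,d/n)$.
\begin{itemize}
\item[(i)] If $H=o(\sqrt{n/(j+1)})$, then with high probability one cluster contains all but a fraction $e^{-H}$ of the independent sets of size $\alpha-j$.
\item[(ii)] With probability at least $1-Ce^{-cj}-o(1)$, the number of clusters containing a set of size at least $\alpha-j$ lies between $e^{cj}$ and $d^{6j+6}$.
\end{itemize}
\end{theorem}

In particular, the number of clusters of maximum independent sets is bounded in probability.

Informally, the sequence is the upper envelope of the sequences of the individual clusters, and log-concavity fails where one cluster takes over from another. The proofs use three tools.
\begin{itemize}
\item[(1)] Deleting vertices cannot increase $x_k$. This bounds the local structure around a uniformly random independent set by its structure in the planted model (Section \ref{secplant}).
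\item[(2)] Newly added vertices are exchangeable with the old ones. If there were too many clusters, the new vertices would be occupied too often, and if there were too few, too rarely (Section \ref{secadd}).
\item[(3)] Attaching an isolated edge to a vertex $v$ leaves $\alpha$ unchanged and roughly halves the weight of the large independent sets containing $v$. This moves one cluster relative to the others while barely changing the law of the graph (Section \ref{secswitch}).
\end{itemize}
The only nonstandard result that we quote is the lower bound on $\alpha$ of Dani and Moore \cite{dani}.

\subsection{Related Results}

The separation of large independent sets into clusters is due to Coja-Oghlan and Efthymiou \cite{coja} and Gamarnik and Sudan \cite{gs}; see also \cite{recovery}. Lemma \ref{good} is a first moment calculation of the same kind, and its cores are modelled on the frozen variables of \cite{art,dss}. For random regular graphs of large degree, Ding, Sly and Sun \cite{dss} determined $\alpha$ up to $O(1)$ by counting frozen configurations, and Chen, Wang and Zhang \cite{cwz} recently proved zero-freeness throughout the replica symmetric phase, which lies below the range studied here. Nam, Sly and Sohn \cite{nss} proved condensation onto boundedly many clusters for random regular NAE-SAT. Our proof of Theorem \ref{cond} is softer than these arguments: it never computes the number or the size of the clusters.

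Tool (2) is a form of the cavity method, and Lemma \ref{chaos} is a form of disorder chaos; compare \cite{cp}. Tool (3) is in the spirit of Chatterjee's method for lower bounds on fluctuations \cite{chatterjee}. The picture of clusters whose entropies fluctuate by $\sqrt n$ and overtake each other appears in physics in \cite{km}.

\subsection{Open Questions}

\begin{question}
Does Theorem \ref{main} hold for every $d>e$, that is, as soon as the core of Karp and Sipser \cite{ks} appears?
\end{question}

\begin{question}
Do Theorems \ref{main} and \ref{top} hold for random regular graphs? Tool (3) is not available there.
\end{question}

\subsection{Notation}

\begin{itemize}
\item $d\geq d_0$ is fixed and $p=d/n$. Unless stated otherwise, $G=(V,E)$ is $G(n',p)$ for a deterministic $n'=(1+o(1))n$.
\item $c,C>0$ depend only on $d$ unless stated otherwise, and may change from line to line. A term $o_d(1)$ tends to zero as $d\to\infty$.
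\item A \textbf{$k$-set} is an independent set of size $k$. Its \textbf{deficiency} is $\alpha-k$.
\item $\mu_k$ is the uniform law on $k$-sets, and $r_k=x_{k-1}/x_k$. Log-concavity at $k$ says that $r_k\leq r_{k+1}$.
\item $N(S)$ is the set of vertices with a neighbor in $S$.
\end{itemize}
A limit proven for every sequence $j=j(n)$ in some range holds uniformly over that range. We use this without comment.

\section{Preliminaries}

Let $q$ solve $dq=2+2\log(1/q)$, and put
$$\sigma=d^{-4/3},\qquad\rho=2d^{-3/2}\log d.$$
Then $dq=(2+o_d(1))\log d$ and $dq\leq2\log d$. Also $\rho/\sigma$, $\sigma/q$ and $d\sigma$ are all $o_d(1)$, and
\begin{equation}\label{avoid}
(1-p)^{qn}=(1+o(1))q^2/e^2\geq2d^{-2}.
\end{equation}

\begin{theorem}[{\cite[Corollary 1]{dani}}]\label{dm}
For large $d$, with high probability $\alpha(G(n,d/n))\geq(q-\rho/2)n$.
\end{theorem}

An independent set is \textbf{large} if it has at least $(q-\rho)n$ vertices. An independent set $F$ is \textbf{rigid} if every vertex outside $F$ has either no neighbor or at least $20$ neighbors in $F$. The \textbf{core} of an independent set is the union of its rigid subsets, which is again rigid.

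\begin{lemma}[\textbf{Good Graphs}]\label{good}
There is a constant $0<\kappa\leq\rho/10$ such that with high probability $G$ is \textbf{good}, meaning that:
\begin{itemize}
\item[(G1)] $(q-2\rho/3)n\leq\alpha\leq qn$.
\item[(G2)] Any two large sets share at most $\sigma n$ or at least $(q-\sigma)n$ vertices.
\item[(G3)] Every $S\subset V$ spans at most $5|S|$ edges if $|S|\leq10\sigma n$, and at most $1.1|S|$ edges if $|S|\leq10\kappa n$.
\item[(G4)] The core of every large set omits at most $\sigma n$ of its vertices.
\item[(G5)] There are at most $n^C$ connected vertex sets of size at most $4\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (G1) follows from Theorem \ref{dm} and the first moment method. From now on we count only sets of size at most $qn$. Let $\phi(s)=s\log(e/s)-ds^2/2$, so that $\E x_{sn}\leq e^{(\phi(s)+o(1))n}$. Since $\phi(q)=0$ and $|\phi'|\leq2\log d$ on $[q-\rho,q]$, we have $\phi\leq\sigma/2$ there. So the expected number of large sets is at most $e^{\sigma n}$.

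For (G2), condition on a given set $I$ of size $sn$ being independent. Let $s,s'\in[q-\rho,q]$ and $\sigma\leq t\leq q-\sigma$, and put $z=s'-t$. The expected number of $s'n$-sets meeting $I$ in $tn$ vertices is at most
$$\binom{sn}{tn}\binom{n'}{zn}e^{-dn(s'^2-t^2)/2+o(n)}=:e^{n\psi}.$$
If $t\geq q/2$, write $z=uq$. Since $s-t\leq z+\rho$ and $z\geq\sigma-\rho$,
$$\psi\leq z\big[2\log(1/u)-(1-u)\log d+o_d(1)\log d\big].$$
If $t\leq q/2$, write $t=uq$. Concavity gives $z\log(e/z)\leq s'\log(e/s')-t\log(1/s')$, so
$$\psi\leq\phi(s')+t\big[\log(1/u)-(1-u)\log d+o_d(1)\log d\big].$$
In both cases $d^{-1/3-o_d(1)}\leq u\leq1/2$. The brackets are convex in $u$ up to the error term, and checking the endpoints shows that they are at most $-\frac14\log d$. So $\psi\leq-2\sigma$, and (G2) follows from the union bound.

For (G3), the probability that some set of size $s$ spans at least $rs$ edges is at most $[(en'/s)(esp/2r)^r]^s$. For $r=5$ the bracket is $O(d^5(s/n)^4)$ and for $r=1.1$ it is $O(d^{1.1}(s/n)^{0.1})$, with absolute implied constants. The sums over the stated ranges tend to zero if $\kappa$ is small.

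For (G4), start from a large set $I$. While some vertex has between $1$ and $19$ neighbors in the current set, delete those neighbors. The process ends with a rigid set. If it lasts $b=\lfloor\sigma n/20\rfloor$ steps, there is $B\subset V\setminus I$ with $|B|=b$ and $|N(B)\cap I|\leq19b$. For given $I$ and $B$, the variable $|N(B)\cap I|$ is binomial with mean $(2+o_d(1))b\log d$, so this has probability at most $d^{-(2-o_d(1))b}$. There are $d^{(4/3+o_d(1))b}$ choices of $B$, and $e^{\sigma n}d^{-b/2}\to0$.

Finally, the expected number of connected sets of size $s$ is at most $\binom{n'}ss^{s-2}p^{s-1}\leq n(3d)^s$. This gives (G5).
\end{proof}

Two sets are \textbf{close} if they share at least $(q-\sigma)n$ vertices. In a good graph, (G2) makes this an equivalence relation on large sets, whose classes are the \textbf{clusters}. For each cluster $\gamma$, fix a member and let $F_\gamma$ be its core. Then $|F_\gamma|\geq(q-2\sigma)n$, and a large set $I$ satisfies
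\begin{equation}\label{core}
|F_\gamma\setminus I|\leq\sigma n,\quad|I\setminus F_\gamma|\leq2\sigma n\quad\text{if }I\in\gamma,\qquad\qquad|I\cap F_\gamma|\leq\sigma n\quad\text{if }I\notin\gamma.
\end{equation}
A \textbf{move} for an independent set $I$ is a connected set $K$ with $|K|\leq4\log n$ such that $I\triangle K$ is independent and larger than $I$.

\begin{lemma}[\textbf{Repair Lemma}]\label{repair}
Let $G$ be good and let $I$ be a $k$-set of deficiency $j\leq\kappa n$.
\begin{itemize}
\item[(a)] Let $A\neq\emptyset$ be independent and disjoint from $I$, with $|A|\geq3|N(A)\cap I|$. Then $|A|\leq2j$, and $I$ has a move that adds one or two vertices of $A$ and removes only vertices of $N(A)$.
\item[(b)] If $I\in\gamma$, then $A=F_\gamma\setminus I$ is empty or satisfies the hypothesis of (a). The resulting move keeps the set in $\gamma$.
\item[(c)] $x_{k+1}\leq\frac{4j}{qn}x_k\leq x_k/2$.
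\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $B=N(A)\cap I$. The set $(I\setminus B)\cup A$ is independent, so $|A|\leq3j/2$. By (G3), $A\cup B$ spans fewer than $3|A|/2$ edges. If a vertex of $A$ has no neighbor in $I$, add it. Otherwise more than $|A|/2>|B|$ vertices of $A$ have exactly one neighbor in $I$. Two of them have the same neighbor, and we exchange it for them.

(b) Each vertex of $B=N(A)\cap I$ has at least $20$ neighbors in $F_\gamma$, all of which lie in $A$. By \eqref{core} and (G3), $20|B|\leq5(|A|+|B|)$. The move removes no vertex of $F_\gamma$, so the last claim follows from \eqref{core}.

(c) By (G3), any $3j+1$ vertices induce a $3$-colorable graph, so they contain an independent set of size $j+1$. Hence at most $3j$ vertices lie outside $I\cup N(I)$. Counting the ways to extend a $k$-set by one vertex gives $(k+1)x_{k+1}\leq3jx_k$.
\end{proof}

\section{Comparison with the Planted Model}\label{secplant}

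\begin{definition}
A \textbf{patch} of an independent set $I$ is a pair $(A,B)$ with $\emptyset\neq A\subset I$, $|A|\leq\sigma n$, $B\cap I=\emptyset$ and $N(B)\cap I\subset A$, such that the edges between $A$ and $B$ form a connected graph on $A\cup B$. Its \textbf{type} is $(|A|,|B|)$.
\end{definition}

If $I,I'$ are close independent sets in a good graph and $K$ is a component of $G[I\triangle I']$ that meets $I$, then $(K\cap I,K\cap I')$ is a patch of $I$. Define
$$w(a,b)=n(20\log d)^ad^{-4b/5}.$$

\begin{lemma}[\textbf{Planted Comparison}]\label{plant}
Let $(q-\rho)n\leq k\leq qn$ and choose $I$ according to $\mu_k$. The expected number of sequences of vertex-disjoint patches of $I$ with types $(a_1,b_1),\ldots,(a_r,b_r)$ is at most $\prod_iw(a_i,b_i)$. (The number is zero if $x_k=0$.)
\end{lemma}

\begin{proof}
Fix the sets $B_1,\ldots,B_r$ and let $B$ be their union. Only $k$-sets of $G-B$ contribute, and $x_k(G)\geq x_k(G-B)$. So we get an upper bound by choosing $I$ uniformly among the $k$-sets of $G-B$ instead. Such an $I$ is independent of the edges at $B$.

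Given $I$ and the sets $A_i$, the events that $(A_i,B_i)$ is a patch are independent. For type $(a,b)$ with $b\geq1$, counting spanning trees bounds the probability by $a^{b-1}b^{a-1}p^{a+b-1}(1-p)^{b(k-a)}$. Multiplying by $\binom{n'}b\binom ka$ gives at most
$$p^{-1}(en'pa/b)^b(ekpb/a)^ad^{-1.9b}\leq w(a,b),$$
where we used $(a/b)^b\leq e^a$, $(b/a)^a\leq e^b$ and $kp\leq2\log d$. If $b=0$, then $a=1$ and there are $k\leq w(1,0)$ choices.
\end{proof}

Call a large set \textbf{tame} if it has no patch with $b\geq\log n$ and $a\leq3b$. The sum of $w(a,b)$ over these types is at most $n^{-10}$. By Lemma \ref{plant} and Markov's inequality, with high probability
\begin{equation}\label{tameeq}
\mu_k(\text{tame})\geq1-1/n,\qquad\forall\,(q-\rho)n\leq k\leq\alpha.
\end{equation}

\begin{lemma}\label{tame}
Let $G$ be good. Let $I,I'$ lie in the same cluster and have deficiency at most $\kappa n$, with $I$ tame.
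\begin{itemize}
\item[(i)] If $|I'|<|I|$, then $I'$ has a move that keeps it in the cluster.
\item[(ii)] If $|I'|>|I|$, then $I$ has a move.
\end{itemize}
\end{lemma}

\begin{proof}
For a component $K$ of $G[I\triangle I']$, write $A=K\cap I$ and $B=K\cap I'$. For (i), choose $K$ with $|A|>|B|$. If $|A|\geq3|B|$, apply Lemma \ref{repair}(a) to $I'$. Otherwise tameness gives $|B|<\log n$, so $K$ is a move for $I'$. In either case the intersection with $I$ grows. For (ii), choose $K$ with $|B|>|A|$. Then $K$ is a single vertex or $|B|<\log n$, so $K$ is a move for $I$.
\end{proof}

\section{Adding Vertices}\label{secadd}

Let $T=o(n)$. Form $G'$ from $G$ by adding $T$ \textbf{new} vertices, with each new edge present independently with probability $p$. The \textbf{old part} of a set $I'$ is $I'\cap V(G)$.

We will use the following symmetry. Let $I'$ be uniform among the independent sets of $G'$ with a prescribed deficiency. The law of $(G',I')$ is invariant under permutations of the vertices. So, given $(G',I')$ up to relabelling, the new vertices form a uniformly random set of size $T$. A size that is prescribed relative to $\alpha(G)$ has one of $T+1$ possible deficiencies in $G'$, since $0\leq\alpha(G')-\alpha(G)\leq T$. We always take a union bound over these.

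\begin{lemma}[\textbf{Covering Lemma}]\label{cover}
Let $-1\leq j\leq\kappa n$, let $k=\alpha-j$, and let $2\leq2i\leq T=o(n)$. With probability at least $1-e^{-T}-o(1)$, some family of at most $d^{3T}$ clusters contains all but at most $d^{3T}x_k$ of the $(k-i)$-sets.
\end{lemma}

\begin{proof}
Suppose that $G$ is good and the conclusion fails. Order the clusters by their number of $(k-i)$-sets. Trim each of the first $\lfloor d^{3T}\rfloor$ clusters to the size of the smallest among them, and keep the others whole. We obtain a family $\mathcal S$ of more than $d^{3T}x_k$ sets of size $k-i$, in which each cluster has a share of at most $2d^{-3T}$.

Let $Z$ be the fraction of sets in $\mathcal S$ with no edge to a new vertex. By \eqref{avoid}, $z:=\E Z\geq d^{-2T}$. By (G2),
$$\E Z^2\leq2d^{-3T}z+(1-p)^{-\sigma nT}z^2\leq2e^{T/2}z^2.$$
The Paley-Zygmund inequality gives $\P(Z\geq z/2)\geq e^{-T/2}/8$. Independently, the new vertices span no edge with probability at least $e^{-T/2}$.

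Suppose both events occur, and let $\ell=k-i+T$. Then more than $d^Tx_k/2$ of the $\ell$-sets of $G'$ contain all the new vertices. An $\ell$-set with at most $T-i$ new vertices has an old part of size at least $k$, so by Lemma \ref{repair}(c) there are at most $2^Tx_k$ of those. Hence at least half of the $\ell$-sets of $G'$ contain at least $T/2$ new vertices. Since $\ell\leq2q|V(G')|$, symmetry bounds the probability of this by $2(T+1)2^T(2q)^{T/2}$. Therefore
$$\P(G\text{ is good and the conclusion fails})\leq16e^T(T+1)2^T(2q)^{T/2}\leq e^{-T}.\qedhere$$
\end{proof}

\begin{lemma}[\textbf{Chaos Lemma}]\label{chaos}
Let $0\leq j=o(n)$ and $k=\alpha(G)-j$. Let $\mathcal C$ be a family of at most $e^{qT/2}$ clusters of $G$, determined by $G$. Let $I'$ be a uniformly random $k$-set of $G'$. The probability that the old part of $I'$ lies in a cluster of $\mathcal C$ is at most $Ce^{-cT}+o(1)$.
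\end{lemma}

\begin{proof}
We may assume that $G$ and $G'$ are good. Let $F'$ be the core of $I'$ in $G'$. It has at least $(q-2\sigma)n$ vertices. By symmetry and Hoeffding's inequality, it contains at least $3qT/4$ new vertices, except with probability $(T+1)e^{-cT}$.

Call a new vertex \emph{weak} for $\gamma$ if it has fewer than $20$ neighbors in $F_\gamma$. Given $G$, the new vertices are weak independently, each with probability at most $d^{-3/2}$. So at least $qT/2$ of them are weak with probability at most $(2ed^{-3/2}/q)^{qT/2}\leq e^{-qT}$. Except with probability $e^{-qT/2}$, every $\gamma\in\mathcal C$ therefore has fewer than $qT/2$ weak vertices.

Suppose now that the old part of $I'$ lies in $\gamma\in\mathcal C$. In $G'$, let $A=F_\gamma\cap N(F')$ and $B=F'\cap N(F_\gamma)$. By \eqref{core}, $|A|+|B|\leq10\sigma n$. Every vertex of $A$ has at least $20$ neighbors in $B$. So (G3) gives $|A|\leq|B|/3$, and there are at most $20|B|/3$ edges between $A$ and $B$.

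Let $B_0$ be the set of weak vertices in $B$. Every vertex of $B\setminus B_0$ has at least $20$ neighbors in $A$. So $|B\setminus B_0|\leq|B|/3$, that is, $|B\setminus B_0|\leq|B_0|/2$. Each new vertex of $F'$ is weak or lies in $B\setminus B_0$. Thus $F'$ has fewer than $\frac32\cdot qT/2$ new vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}(ii)]
For the upper bound, apply Lemma \ref{cover} with $k=\alpha+1$, $i=j+1$ and $T=2j+2$. Here $x_k=0$, and a large set lies in the same cluster as its large subsets.

For the lower bound, apply Lemma \ref{chaos} with $k=\alpha(G)$ and $T=j$. Let $\mathcal C$ consist of all clusters containing a set of deficiency at most $j$ if there are at most $e^{qj/2}$ of them, and let it be empty otherwise. The old part of $I'$ always has deficiency at most $j$ in $G$.
\end{proof}

\section{Change of Measure and Condensation}\label{secswitch}

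\subsection{Switches}

Fix a partition $V=V_0\cup V_1\cup V_2$ with $|V_1|=|V_2|=\lfloor n/d^2\rfloor$. A \textbf{switch} is an edge $yz$ with $y\in V_1$ and $z\in V_2$, such that $z$ has degree one, and $y$ has no other neighbor in $V_1\cup V_2$ and at most one neighbor in $V_0$. List the switches as $y_1z_1,\ldots,y_mz_m$. Each pair in $V_1\times V_2$ is a switch with probability $\Theta(1/n)$, and disjoint pairs are asymptotically independent. So $m\geq cn$ with high probability, by Chebyshev's inequality.

Let $\xi_i$ be the neighbor of $y_i$ in $V_0$. If there is none, set $\xi_i=\emptyset$ and call the switch \textbf{off}. Let $\mathcal F$ record the list of switches and the graph obtained by deleting their vertices. Changing $\xi$ does not change $\mathcal F$. So, given $\mathcal F$, the $\xi_i$ are independent and identically distributed, and $\P(\xi_i=v)/\P(\xi_i=\emptyset)=p/(1-p)$ for each $v\in V_0$. In particular, $p_\emptyset:=\P(\xi_i=\emptyset)\geq c$.

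Replacing every $y_i$ in an independent set $I$ by $z_i$ produces a set $\widetilde I$ that is independent for every value of $\xi$. So $\alpha$ does not depend on $\xi$. Also, an independent set of deficiency $j$ meets all but at most $j$ switches, since $z_i$ can be added whenever the switch is missed.

Let $U\subset V_0$ and $t\geq1$. To \textbf{attach $t$ switches to $U$}, choose $t$ off switches uniformly at random, and join the vertex $y_i$ of each to an independent uniform vertex of $U$. (If fewer than $t$ are off, do nothing.) Let $G^*$ be the resulting graph. For a $k$-set $I$ of $G$, let $\chi(I)$ be the number of chosen switches that meet $I$ and are attached to a vertex of $I$. Exchanging $y_i$ and $z_i$ in an off switch is an automorphism of $G$, so
\begin{equation}\label{weight}
x_k(G^*)=\sum_I2^{-\chi(I)}.
\end{equation}
The same identity holds within any family of $k$-sets that is invariant under these exchanges.

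Let $p_U=\P(\xi_i\in U)$. Let $n_U(\zeta)$ and $n_\emptyset(\zeta)$ count the coordinates of a vector $\zeta$ that lie in $U$ and that equal $\emptyset$. Summing over the possible sets of chosen switches, the new vector $\xi^*$ satisfies
\begin{equation}\label{density}
\frac{\P(\xi^*=\zeta\mid\mathcal F)}{\P(\xi=\zeta\mid\mathcal F)}\geq\Big(\frac{p_\emptyset}{p_U}\Big)^t\binom{n_U(\zeta)}t\Big/\binom{n_\emptyset(\zeta)+t}t.
\end{equation}
Suppose that $|U|\geq qn/2$, that $m\geq cn$, and that $n_U(\zeta)$ and $n_\emptyset(\zeta)$ are within $D$ of their means, where $t(D+t)=o(n)$. Then the right side of \eqref{density} is $1+o(1)$.

\subsection{One Cluster Dominates}

We prove Theorem \ref{cond}(i) for $G=G(n',p)$.

\begin{proof}[Proof of Theorem \ref{cond}(i)]
We may assume $H\geq1$. Let $k=\alpha-j$ and $t=\lceil3H\rceil+4$. Choose an integer $i>j$ with $i\to\infty$ and $t^2i=o(n)$.

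We first label the clusters in a way that does not depend on $\xi$. Let $G^\circ$ be a copy of $G$ that is conditionally independent of $G$ given $\mathcal F$. By Lemma \ref{cover}, with high probability $G^\circ$ is good and its sets of deficiency at most $j$ lie in a family $\Gamma$ of at most $d^{6i}$ clusters. Condition on such $\mathcal F$ and $G^\circ$, with $m\geq cn$.

Assign each $k$-set $I$ of $G$ to the cluster of $\widetilde I$ in $G^\circ$, and let $\pi_\gamma(\xi)$ be the fraction assigned to $\gamma$. Two sets assigned to the same $\gamma$ share more than $\sigma n$ vertices, so they are in one cluster of $G$ when $G$ is good. It therefore suffices to show that $\max_\gamma\pi_\gamma(\xi)>1-e^{-H}$ with high probability.

Let $U_\gamma=F_\gamma\cap V_0$, with the core taken in $G^\circ$, so that $|U_\gamma|\geq qn/2$. By Lemma \ref{repair} and \eqref{core},
\begin{equation}\label{assign}
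|U_\gamma\setminus I|\leq2j\ \text{ if $I$ is assigned to $\gamma$},\qquad|U_\gamma\cap I|\leq\sigma n\ \text{ otherwise}.
\end{equation}
Let $\xi^\gamma$ result from attaching $t$ switches to $U_\gamma$. By Hoeffding's inequality, with high probability $n_\emptyset(\xi)$ and all of the $n_{U_\gamma}(\xi)$ are within $D=C\sqrt{ni}$ of their means. Since $\sum_\gamma\pi_\gamma=1$, \eqref{density} gives
\begin{equation}\label{lower}
\sum_{\gamma\in\Gamma}\E\pi_\gamma(\xi^\gamma)\geq1-o(1).
\end{equation}

We now bound this sum from above. The event $n_\emptyset(\xi)<mp_\emptyset/2$ has probability at most $e^{-cn}$ and $|\Gamma|=e^{o(n)}$, so we may ignore it. Fix $\xi$ and $\gamma$ with $\pi_\gamma(\xi)>0$. By \eqref{weight},
$$\pi_\gamma(\xi^\gamma)=\pi_\gamma(\xi)\,X/Y,$$
where $X$ is the average of $2^{t-\chi(I)}$ over the sets assigned to $\gamma$, and $Y$ is its average over all $k$-sets. Both are at least $1$. By \eqref{assign}, and since a $k$-set misses at most $j$ switches,
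$$\E X\leq(1+j/n_\emptyset)^t(1+2j/|U_\gamma|)^t=1+o(1).$$
If $I$ is not assigned to $\gamma$, then $\E\chi(I)\leq t/8$ by \eqref{assign}. Applying Markov's inequality twice, with probability at least $1/2$ at least half of these sets have $\chi(I)\leq t/2$. In that case $Y\geq(1-\pi_\gamma(\xi))2^{t/2-1}$, which is at least $2$ when $\pi_\gamma(\xi)\leq1-e^{-H}$. Since $X/Y\leq X-1+1/Y$,
$$\E[\pi_\gamma(\xi^\gamma)\mid\xi]\leq\pi_\gamma(\xi)\Big(1+o(1)-\tfrac14\,1_{\{\pi_\gamma(\xi)\leq1-e^{-H}\}}\Big).$$
Summing over $\gamma$ and comparing with \eqref{lower} gives $\P(\max_\gamma\pi_\gamma(\xi)\leq1-e^{-H})=o(1)$.
\end{proof}

\begin{cor}[\textbf{Steepness}]\label{steep}
Fix $T$. Let $0\leq j=o(n)$, $k=\alpha-j$ and $0\leq H=o(\sqrt{n/(j+1)})$. Then
$$\P(x_{k-T}\geq e^Hx_k)\geq1-Ce^{-cT}-o(1).$$
\end{cor}

\begin{proof}
Add $T$ new vertices to $G$. By Theorem \ref{cond}(i), with high probability a cluster $\gamma$ of $G$ contains at least half of the $k$-sets of $G$, and a cluster $\gamma'$ of $G'$ contains all but a fraction $e^{-H-T-1}$ of the $k$-sets of $G'$. By Lemma \ref{chaos}, with the stated probability some $k$-set in $\gamma'$ has its old part outside $\gamma$. Then no set of $\gamma$ lies in $\gamma'$. Using Lemma \ref{repair}(c),
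$$x_k(G)/2\leq e^{-H-T-1}x_k(G')\leq e^{-H-T-1}2^Tx_{k-T}(G).\qedhere$$
\end{proof}

\section{Failure of Log-Concavity Near the End}

Let $J$ be as in Theorem \ref{top}. Fix $H'=o(\sqrt{n/J})$ with $H'/\max(H,\log n)\to\infty$. Call $k$ \textbf{steep} if $r_k\geq e^{H'}$. By Corollary \ref{steep}, for fixed $T$ and $j\leq J$,
\begin{equation}\label{steepeq}
\P(\text{no index in }(\alpha-j-T,\alpha-j]\text{ is steep})\leq Ce^{-cT}+o(1).
\end{equation}
We now show that many indices are far from steep. The idea is that a few new vertices can lift one cluster above its competitors, so that it dominates at two consecutive sizes.

\begin{lemma}[\textbf{Flat Indices}]\label{flat}
For every $\eta>0$ there are $c',C'>0$ such that, with probability at least $1-\eta-o(1)$, at least $c'J$ indices $\ell\in[\alpha-J/2,\alpha]$ of $G(n,p)$ satisfy $r_\ell\leq n^{C'}$.
\end{lemma}

\begin{proof}
Let $s$ be a large constant and $T=100s$. Let $G=G(n-T,p)$, so that $G'=G(n,p)$. We write $x_k=x_k(G)$ and consider indices $k\in[\alpha(G)-J/3,\alpha(G))$. Assume that $G$ is good and satisfies \eqref{tameeq}.

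\emph{Step 1: Choice of indices.} By \eqref{steepeq} and Markov's inequality, there is $c_1>0$, not depending on $s$, such that with probability at least $1-\eta/4-o(1)$ there are at least $2c_1J$ indices $k$ for which $k+1$ is steep. For such $k$, by (G5) and Lemma \ref{repair}(c), at most $2n^Cx_{k+1}=o(x_k)$ of the $k$-sets have a move. So the family $\mathcal U_k$ of tame $k$-sets with no move has at least $x_k/2$ members. By Lemma \ref{tame}(ii), each member is a largest set of its cluster. Hence no cluster meets two of the families $\mathcal U_k$.

Apply Lemma \ref{cover} with $2s+2$ in place of $T$, for each $1\leq i\leq s+1$. Except with probability $(s+1)e^{-2s-2}+o(1)$, a given index $k$ has a family $\mathcal C_k$ of at most $d^{7s}$ clusters that contains all but $d^{7s}x_k$ of the $(k-i)$-sets, for each such $i$. So if $s$ is large, with probability at least $1-\eta/2-o(1)$ there is a set $\mathcal K$ of at least $c_1J$ indices with both properties. Condition on such a $G$.

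Let $\nu$ be the law of a uniform member of $\mathcal U_k$, where $k\in\mathcal K$ is uniform. Each cluster has $\nu$-measure $o(1)$. For $S\subset V(G)$, let $g(S)$ be the number of new vertices with no neighbor in $S$.

\emph{Step 2: Some sets are lifted.} Reveal the new vertices one at a time, maintaining a restriction of $\nu$. Let $Z$ be the fraction of the current measure carried by sets with no edge to the next vertex. If $Z\geq d^{-2}$, restrict to these sets. Otherwise skip the vertex.

The total mass stays at least $d^{-2T}$, so each cluster always has a share $o(1)$. By \eqref{avoid} and (G2), conditionally on the past, $\E Z\geq2d^{-2}$ and $\E Z^2\leq(e^{2d\sigma}+o(1))(\E Z)^2$. By Chebyshev's inequality, each vertex is skipped with conditional probability at most $1/200$. So, except with probability $e^{-cT}$, at most $s$ vertices are skipped, and
$$\nu(g\geq T-s)\geq d^{-2T}.$$

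\emph{Step 3: Their competitors are not lifted.} Call $I\in\mathcal U_k$ a \emph{winner} if $g(I)\geq T-s$, and every $\gamma\in\mathcal C_k$ not containing $I$ has $g(F_\gamma)<T-5s$. If $g(I)\geq T-s$ but $I$ is not a winner, then $g(I\cup F_\gamma)\geq T-6s$ for one of these $\gamma$. By \eqref{core}, $|I\cup F_\gamma|\geq(2q-4\sigma)n$. So this has probability at most
$$d^{7s}\,2^Td^{-3.9(T-6s)}\leq d^{-3T}.$$
By Step 2 and Markov's inequality, except with probability $e^{-cT}+2d^{-T}\leq\eta/2$, the winners have $\nu$-measure at least $d^{-2T}/2$. Then at least $d^{-2T}|\mathcal K|/4$ indices $k\in\mathcal K$ have at least $d^{-2T}x_k/8$ winners each. Also, with high probability no two new vertices are adjacent or have a common neighbor.

\emph{Step 4: Counting.} Fix such a $k$ and a winner $I\in\mathcal U_k$, and put $\ell=k+T-s$. Extending the winners by new vertices gives
$$x_\ell(G')\geq d^{-2T}x_k/8.$$
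Now let $I'$ be the old part of an $(\ell-1)$-set of $G'$, and write $|I'|=k-i$. Then $i\leq s+1$ and $g(I')\geq T-s-1+i$. There are at most $2x_k$ choices of $I'$ with $i\leq0$, and at most $(s+1)d^{7s}x_k$ choices with $i\geq1$ outside the clusters of $\mathcal C_k$.

We claim that every remaining $I'$ can be brought to size at least $k$ by at most $s+1$ moves. If $I'$ lies in the cluster of $I$, this follows from Lemma \ref{tame}(i). Otherwise $I'$ lies in some $\gamma\in\mathcal C_k$ with $g(F_\gamma)<T-5s$, while $g(I')\geq T-s$. So more than $4s$ new vertices have a neighbor in $F_\gamma\setminus I'$, and $|F_\gamma\setminus I'|>4s$. Lemma \ref{repair}(b) can then be applied $s+1$ times, which proves the claim.

A set is determined by the moves and their final result. By (G5), there are at most $2(1+n^C)^{s+1}x_k$ remaining sets $I'$. Each old part has at most $2^T$ extensions. Altogether, $x_{\ell-1}(G')\leq n^{C'}x_\ell(G')$. Finally, $0\leq\alpha(G')-\ell\leq J/3+s\leq J/2$.
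\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Apply Lemma \ref{flat} with $\eta/2$. By \eqref{steepeq} and Markov's inequality, we can fix $T$ so large that, with probability at least $1-\eta/2-o(1)$, all but $c'J/2$ indices $\ell\in[\alpha-J/2,\alpha]$ have a steep index in $(\ell-T,\ell]$. So at least $c'J/2$ indices $\ell$ satisfy both $r_\ell\leq n^{C'}$ and $r_{\ell'}\geq e^{H'}$ for some $\ell'\in(\ell-T,\ell)$. For each of them, some $k\in[\ell',\ell)$ has
$$\frac{x_{k-1}x_{k+1}}{x_k^2}=\frac{r_k}{r_{k+1}}\geq\big(e^{H'}n^{-C'}\big)^{1/T}\geq e^H.$$
Each $k$ arises from at most $T$ values of $\ell$.
\end{proof}

\section{Failure of Log-Concavity at a Linear Distance}

In this section $G=G(n,p)$. Let $\beta>0$ be a sufficiently small constant depending on $d$, and put
$$h=\beta^{-1/4},\qquad\epsilon=qe^{-h}/8<\beta.$$
Let $\mathcal A$ be the event that $G$ is good and its sequence is log-concave at every $k$ with $\epsilon n\leq\alpha-k\leq\kappa n$. We will prove that $\P(\mathcal A)\to0$. We say that a property holds \emph{with high probability on $\mathcal A$} if the probability that $\mathcal A$ occurs and the property fails tends to zero.

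\subsection{Clusters Are Narrow}

\begin{lemma}\label{slope}
With high probability on $\mathcal A$, we have $r_k\geq e^h$ whenever $0\leq\alpha-k\leq8\beta n$.
\end{lemma}

\begin{proof}
Let $\Delta(u)=\log\sum_jx_{\alpha-j}e^{-uj}$. We first show that with high probability
\begin{equation}\label{delta}
\Delta(h)-\Delta(h+1)\geq9\beta n.
\end{equation}
Fix $T$ so that $Ce^{-cT}\leq0.01$ in Corollary \ref{steep}. If $\beta$ is small and $n$ is large, then $\P(x_{\alpha-j-T}\geq e^{\beta^{-1/3}}x_{\alpha-j})\geq0.98$ for every $j\leq20\beta n$. Otherwise, a sequence of counterexamples with $\beta\to0$ would contradict that corollary.

Cut $[10\beta n,20\beta n]$ into blocks of length $T$, and let $j_1=\lfloor20\beta n\rfloor$. By Markov's inequality and Lemma \ref{repair}(c), with probability at least $1/2$,
$$x_{\alpha-j_1}\geq\exp(4\beta^{2/3}n/T)\,x_{\alpha-j},\qquad\forall\,j\leq10\beta n.$$
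Since $(h+1)j_1\leq40\beta^{3/4}n$, the terms with $j\leq10\beta n$ then make up less than half of the sum defining $\Delta(h+1)$. So $\Delta(h)-\Delta(h+1)\geq10\beta n-1$ with probability at least $1/2$. Now $\Delta(u)=\log\sum_kx_ke^{uk}-u\alpha$ changes by at most $2u+1$ when the edges at one vertex are changed. So \eqref{delta} follows from the Azuma-Hoeffding inequality.

Suppose that $\mathcal A$ holds and $r_{\alpha-j_0}<e^h$ for some $j_0\leq8\beta n$. By Lemma \ref{repair}(c), $j_0>\epsilon n$. By log-concavity, $x_{\alpha-j}e^{-hj}$ decreases for $j_0\leq j\leq\kappa n$. The terms with $j>\kappa n$ sum to at most $2^ne^{-h\kappa n}\leq1$. Hence
$$e^{\Delta(h)}\leq(n+2)\max_{j\leq j_0}x_{\alpha-j}e^{-hj}\leq(n+2)e^{j_0}e^{\Delta(h+1)},$$
which contradicts \eqref{delta}.
\end{proof}

Define intervals of indices
$$W=\{k\colon3\beta n\leq\alpha-k\leq7\beta n\},\qquad W^+=\{k\colon2\beta n\leq\alpha-k\leq8\beta n\}.$$
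On $\mathcal A$, the function $\log r_k$ is positive and nondecreasing on $W^+$. It is at most $1/\beta$ there, because it is at least as large at each deficiency in $[\beta n,2\beta n]$, and $x_k\leq2^n$. Let $\lambda=2/\beta^2$. Call $k\in W$ \textbf{regular} if
$$\log r_{k+u}-\log r_k\leq\lambda u/n,\qquad\forall\,u\geq0\text{ with }k+u\in W^+.$$
The other indices of $W$ can be covered greedily by disjoint intervals $[k,k+u)$ that violate this inequality. So there are at most $\beta n/2$ of them.

Let $P(k,k')$ be the probability that independent samples from $\mu_k$ and $\mu_{k'}$ are close. Put $\tau=1280\,e^{-h}\log d$, and note that $\lambda\tau\to0$ as $\beta\to0$.

\begin{lemma}[\textbf{Narrow Clusters}]\label{narrow}
With high probability on $\mathcal A$, for all $s\geq1$,
$$\sum_{k\text{ regular}}\ \sum_{u\geq s\colon k+2u\in W^+}P(k,k+2u)\leq12n^{3/2}e^{-s^2/(2\tau n)}+o(1).$$
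\end{lemma}

\begin{proof}
For close independent sets $I,I'$ and a component $K$ of $G[I\triangle I']$, let $b_K=|K\cap I'|-|K\cap I|$. Let $Q(I)$ be the maximum of $\sum_{K\colon b_K>0}b_K^2$ over all $I'$ close to $I$. We first show that with high probability on $\mathcal A$,
\begin{equation}\label{Q}
\mu_k(Q>\tau n)\leq n^2e^{-\tau\sqrt n/4},\qquad\forall\,k\in W^+.
\end{equation}

Let $\theta=n^{-1/2}$. For large $n$ and all $b\geq1$, we have $\log(1+\theta4^b)\geq\frac12\min(\theta b^2,\sqrt n)$, as one checks separately for $b\leq n^{1/4}$ and $b>n^{1/4}$. So if $Q(I)>\tau n$, then for a suitable $I'$,
$$\prod_{K\colon b_K>0}(1+\theta4^{b_K})\geq e^{\tau\sqrt n/2}.$$
Expand the product as a sum over families of components. Exchanging the two sides of each component in a family turns $I$ into an $\ell$-set with $\ell=k+\sum b_K$. The components become disjoint patches of this set, and together with it they determine $I$. By Lemma \ref{slope}, $x_\ell\leq e^{-h(\ell-k)}x_k$. Therefore
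$$e^{\tau\sqrt n/2}\mu_k(Q>\tau n)\leq\sum_{(q-\rho)n\leq\ell\leq\alpha}\mu_\ell\Big[\sum_{\mathcal P}\prod_{(A,B)\in\mathcal P}\theta(4e^{-h})^{|A|-|B|}\Big],$$
where $\mathcal P$ ranges over families of disjoint patches with $|A|>|B|$. By Lemma \ref{plant}, each term with $\ell\leq qn$ has expected value at most
$$\exp\Big(\theta\sum_{a>b\geq0}w(a,b)(4e^{-h})^{a-b}\Big)\leq\exp\big(320\sqrt n\,e^{-h}\log d\big)=e^{\tau\sqrt n/4}.$$
Markov's inequality gives \eqref{Q}.

Call a close pair $(I,I')$ \emph{narrow} if $\sum_Kb_K^2\leq2\tau n$. By \eqref{Q}, the other pairs contribute $o(1)$ to the sum in the lemma. Fix $\ell\in W^+$ and take a uniformly random narrow pair with $|I|+|I'|=2\ell$. Given $I\cap I'$ and $I\cup I'$, the two sides of each component are assigned to $I$ and $I'$ by independent fair coins. By Hoeffding's inequality, $R=(|I'|-|I|)/2$ satisfies
$$\P(R\geq u)\leq e^{-u^2/(\tau n)},\qquad\forall\,u\geq0.$$
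In particular, $|R|\leq\sqrt n$ for at least half of these pairs. By log-concavity, their total number is then at most $2\sum_{|u|\leq\sqrt n}x_{\ell-u}x_{\ell+u}\leq6\sqrt n\,x_\ell^2$.

If $\ell-u$ is regular and $\ell+u\in W^+$, then
$$\frac{x_\ell^2}{x_{\ell-u}x_{\ell+u}}\leq e^{2\lambda u^2/n}\leq e^{u^2/(2\tau n)}.$$
So the narrow pairs with midpoint $\ell$ contribute at most
$$6\sqrt n\,\E\big[e^{R^2/(2\tau n)}1_{\{R\geq s\}}\big]\leq12\sqrt n\,e^{-s^2/(2\tau n)}.$$
Summing over $\ell$ completes the proof.
\end{proof}

\subsection{Perturbing the Graph}

Let $G_t$ be obtained from $G$ by attaching $t$ switches to $V_0$. This changes the weights of different clusters by almost independent factors. If both graphs had log-concave sequences, these factors would have to vary slowly with $k$, and the next lemma shows that they do not.

\begin{lemma}\label{both}
$\displaystyle\lim_{t\to\infty}\limsup_{n\to\infty}\P(G\in\mathcal A\text{ and }G_t\in\mathcal A)=0$.
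\end{lemma}

\begin{proof}
Fix $\eta>0$. For $k\in W$, apply Lemma \ref{cover} with $k+i$ in place of $k$ and with $T=2i$. By Lemma \ref{repair}(c), $d^{6i}x_{k+i}\leq x_k/2$ when $\beta$ is small. So, except with probability $e^{-2i}+o(1)$, some cluster $\gamma_k$ contains a fraction at least $\delta=d^{-6i}/2$ of the $k$-sets. Fix $i=i(\eta)$ so large that, with probability at least $1-\eta-o(1)$, this holds for all but $\beta n/4$ indices of $W$.

Discarding an event of probability at most $\eta+o(1)$, condition on a graph $G\in\mathcal A$ with this property, which satisfies Lemma \ref{narrow} and has at least $cn$ off switches. Let $\mathcal K$ be the set of even regular indices $k$ for which $\gamma_k$ exists. Then $|\mathcal K|\geq\beta n$. By \eqref{weight},
$$\varphi_k:=x_k(G_t)/x_k(G)=\mu_k[2^{-\chi}]\in[2^{-t},1].$$
Let $s=\lceil2\sqrt{\tau tn}\rceil$. We write $\langle\cdot\rangle$ for the average over $k\in\mathcal K$ and $u\in\{s,\ldots,2s\}$, and we put $k'=k+2u$.

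\emph{Step 1: If $G_t\in\mathcal A$, then $\varphi_{k'}\geq e^{-0.02qt}\varphi_k$.} Let $\Lambda=\lceil100/q\rceil$ and $k''=k+2\Lambda u\in W^+$. The function $\log x_\ell(G_t)$ is concave on $[k,k'']$. Since $k$ is regular, $\log x_{k'}(G)$ exceeds the linear interpolation of $\log x_k(G)$ and $\log x_{k''}(G)$ by at most
$$2u\cdot\frac{2\lambda\Lambda u}n\leq65\lambda\Lambda\tau t\leq\frac{qt}{100},$$
for $\beta$ small. Subtracting,
$$\log\varphi_{k'}\geq(1-1/\Lambda)\log\varphi_k+(1/\Lambda)\log\varphi_{k''}-qt/100\geq\log\varphi_k-qt/50.$$

\emph{Step 2: An upper bound on $\langle\varphi_k\varphi_{k'}\rangle$.} Let $I$ be a $k$-set and $I'$ a $k'$-set in different clusters. For $\beta$ small, at least a fraction $0.999$ of the off switches meet both sets. A uniform vertex of $V_0$ lies in $I\cup I'$ with probability at least $1.99q$. Hence $\E2^{-\chi(I)-\chi(I')}\leq e^{-0.99qt}+o(1)$. By Lemma \ref{narrow}, $\langle P(k,k')\rangle\leq C_\beta e^{-2t}+o(1)$, where $C_\beta$ does not depend on $t$. By Markov's inequality,
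\begin{equation}\label{up}
\langle\varphi_k\varphi_{k'}\rangle\leq e^{-0.9qt},
\end{equation}
except with a probability that tends to zero as $n\to\infty$ and then $t\to\infty$.

\emph{Step 3: A lower bound on $\langle\varphi_k^2\rangle$.} Let $\nu$ be the law of two independent uniform $k$-sets $I,I'$ in $\gamma_k$, where $k\in\mathcal K$ is uniform. If $\gamma_k=\gamma_\ell$, then $P(k,\ell)\geq\delta^2$. Lemma \ref{narrow}, with $n^{2/3}$ in place of $s$, shows that this forces $|k-\ell|\leq2n^{2/3}$. So each cluster has $\nu$-measure $o(1)$.

Let $v_1,\ldots,v_t$ be the points of attachment. Let $\nu_l$ be $\nu$ reweighted by a factor $1/4$ for each of $v_1,\ldots,v_l$ that lies in $I\cup I'$, and then normalized. Each cluster has $\nu_l$-measure $o(1)$ as well. Put $Y_l=\frac34\nu_{l-1}(v_l\in I\cup I')$. Then
$$\langle\varphi_k^2\rangle\geq\delta^2\prod_{l=1}^t(1-Y_l).$$
We have $|I\cup I'|\leq(q+\sigma)n$, and two such unions from different clusters share at most $4\sigma n$ vertices. So, conditionally on the past,
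$$\E Y_l\leq\tfrac34(q+\sigma)n/|V_0|,\qquad\E Y_l^2\leq4\sigma n/|V_0|+o(1).$$
Since $-\log(1-y)\leq y+2y^2$ on $[0,3/4]$, each variable $-\log(1-Y_l)$ has conditional mean at most $0.76q$. These variables are bounded by $\log4$. By the Azuma-Hoeffding inequality, except with probability $e^{-ct}$,
\begin{equation}\label{down}
\langle\varphi_k^2\rangle\geq\delta^2e^{-0.8qt}.
\end{equation}

If $G_t\in\mathcal A$ and both \eqref{up} and \eqref{down} hold, then Step 1 gives $\delta^2e^{-0.82qt}\leq e^{-0.9qt}$. This is false for large $t$. Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $t$, \eqref{density} with $U=V_0$ and $D=n^{2/3}$ shows that the laws of $G$ and $G_t$ are at total variation distance $o(1)$. Suppose that $\P(\mathcal A)\geq\eta>0$ along a subsequence, and let $L=\lceil4/\eta\rceil$. Form $G_t,G_{2t},\ldots,G_{Lt}$ by attaching $t$ switches at a time, and let $X$ count those that lie in $\mathcal A$. Then $\E X\geq L\eta-o(1)\geq3$, so $\E X(X-1)\geq\frac23(\E X)^2$. Hence for some $i<i'$,
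$$\P(G_{it}\in\mathcal A\text{ and }G_{i't}\in\mathcal A)\geq\eta^2/2.$$
The law of this pair is within $o(1)$ of the law of $(G,G_{(i'-i)t})$. For large $t$, this contradicts Lemma \ref{both}. So $\P(\mathcal A)\to0$. Since $G$ is good with high probability, log-concavity fails with high probability at some $k$ with $\epsilon n\leq\alpha-k\leq\kappa n$.
\end{proof}

\end{document}
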